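\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}

\title[Doppler SAR on closed flight paths]{Doppler Synthetic Aperture Radar on closed flight paths: uniqueness and stability without beam forming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the linearized forward map of Doppler Synthetic Aperture Radar (DSAR) for level flight over flat ground. For a circular flight path, Felea, Gaburro, Greenleaf and Nolan recovered the scene up to a smooth error, provided that its support or the antenna beam is suitably restricted. We remove this restriction, the smooth error, and the assumption that the path is a circle. Every smooth flight path of total absolute curvature at least $\pi$ determines every compactly supported scene exactly. Every simple closed path determines the singularities of a real scene, with a stability estimate. For convex paths the scene may be complex, the estimate has the optimal Sobolev exponent, and the recovery of singularities survives the removal of the start-stop approximation at small platform speeds. For the circle, one explicit filter makes backprojection free of artifacts on the whole plane.
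\end{abstract}

\maketitle

\section{Introduction}

A Doppler Synthetic Aperture Radar (DSAR) emits a single frequency from a moving platform and sorts the echoes by their Doppler shift. Over flat ground, the scatterers with a given shift lie on a hyperbola, so that imaging amounts to inverting a generalized Radon transform. This method was proposed by Borden and Cheney \cite{BC}, and developed for bistatic systems by Wang and Yazici \cite{WY}.

The microlocal study of DSAR is due to Felea, Gaburro, Greenleaf and Nolan \cite{FGGN}. They showed that the forward map $\F$ is a Fourier integral operator, whose canonical relation is a fold/blowdown for a straight flight path and a fold/cusp for a circular one. In both cases backprojection creates artifacts. For a circle of radius $\rho$ at height $\rho h$, they proved that the data determine the scene modulo $C^\infty$ if the scene or the beam is suitably confined, for instance to the disc $|x|<\rho(1+h^2)/2$. We know of no later improvement of this result.

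In this paper we show that no confinement is needed. The underlying reason is that a closed path sees each singularity of the scene at least twice, whereas each singularity of the data comes from at most two \emph{mirror points} in the scene. The results are stated in Sec.~\ref{sec results}.

Several ideas come from work on other transforms. For the circular Radon transform, which models range-based SAR, Stefanov and Uhlmann \cite{SU} showed that singularities at mirror points can cancel. They also showed that, for a strictly convex closed path, the visible singularities of a compactly supported function are still determined, because chains of mirror points leave every compact set. Our treatment of convex paths follows this plan, with a new escape function in place of their billiard flow. Agranovsky and Quinto \cite{AQ} proved uniqueness for the circular transform by placing the curve in the zero set of an auxiliary function and then applying analytic microlocal analysis, a method for support theorems that goes back to Boman and Quinto \cite{BQ}. We combine the same two steps. Finally, the use of two different weights to separate a pair of singularities is due to Monard, Stefanov and Uhlmann \cite{MSU}; see also \cite{HMS}. They assume that the resulting $2\times2$ system is elliptic. Ours is not, and we must treat both its characteristic set and the fold.

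\section{The Doppler SAR model}\label{sec model}

We use the model of \cite[\S2]{FGGN}, which rests on the Born and start-stop approximations.

\begin{assumption}
The ground is the plane $\R^2$. The antenna is at $(y(s),H)$ at time $s$, where $H>0$ is constant, $s$ ranges over an open interval $I$, and $y$ is smooth with $|\dot y|=1$.
\end{assumption}

A dot denotes $\partial_s$. We write $T=\dot y$, let $N=T^\perp$ be its rotation by $\pi/2$, and define the curvature by $\dot T=\kappa N$. The path is \emph{closed} if $I=\R$ and $y$ is periodic; we then let $s$ range over a circle when convenient. A closed path is \emph{convex} if it is simple and bounds a convex domain. Straight segments are allowed.

\begin{assumption}
The scene $V$ is a compactly supported distribution, $V\in\E'(\R^2)$.
\end{assumption}

In \cite{FGGN}, $V$ describes a perturbation of the wave speed and is therefore real. We allow complex $V$ except in Theorem \ref{thm closed} and its proof.

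Let $R(s,x)=(|x-y(s)|^2+H^2)^{1/2}$ and $k=2\omega_0/c_0>0$, where $\omega_0$ is the transmitted frequency and $c_0$ the wave speed. The data are
\begin{equation}\label{W}
W(s,\omega)=\frac{e^{-i\omega_0s}}{(4\pi)^2}\iint e^{i\tau(\omega-\omega_0+k\dot R)}\,\ell(\omega_0\tau)\,A\,V(x)\,dx\,d\tau,\qquad A=\frac{e^{ikR}}{R^2},
\end{equation}
where the window $\ell\in C_c^\infty(\R)$ equals $1$ near $0$. For a fixed window, $V\mapsto W$ is smoothing. In \cite{FGGN} singularities are studied by treating $\ell$ as a symbol of order zero, uniformly in the length of the window. We correspondingly pass to the limit $\ell\equiv1$.

Since $|\dot R|<1$, we may put $\alpha(s,x)=\arcsin\dot R(s,x)$. For a smooth weight $b(s,x)$ let
\begin{equation}\label{F}
\F_bV(s,\beta)=\int\delta\big(\beta-\alpha(s,x)\big)\,b(s,x)V(x)\,dx,\qquad |\beta|<\pi/2 .
\end{equation}
The \emph{DSAR transform} is $\F=\F_A$. For $\ell\equiv1$ and $\omega=\omega_0-k\sin\beta$, the data $W$ equal $\F V$ up to a known, smooth, nowhere vanishing factor.

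\section{The canonical relation and the Bolker condition}

We will see in \eqref{Talpha} that $d_x\alpha\neq0$. Hence, as in \cite[Thm.~1]{FGGN}, $\F_b$ is a Fourier integral operator (FIO) of order $-1/2$ associated with
\[
\C=\big\{(s,\ \beta=\alpha,\ \sigma=-\tau\dot\alpha,\ \tau;\ x,\ \xi=\tau\,d_x\alpha):\ s\in I,\ x\in\R^2,\ \tau\ne0\big\}.
\]
Let $\pi_L$ and $\pi_R$ be the projections of $\C$ to the data covector $\eta=(s,\beta,\sigma,\tau)$ and the scene covector $z=(x,\xi)$. A point $\lambda\in\C$ is \emph{nondegenerate} if $D\pi_L$, or equivalently $D\pi_R$, is invertible there. The \emph{Bolker condition holds at} $\lambda$ if, in addition, no other point of $\C$ has the same left projection.

We write $\WF^t$ for the $H^t$ wave front set, with $\WF^\infty=\WF$. It is closed and conic. Our reference for the FIO calculus is \cite{Hor}.

\begin{lemma}\label{lem elliptic}
Let $\lambda\in\C$ be nondegenerate, and suppose that $\eta=\pi_L(\lambda)\notin\WF^{t+1/2}(\F V)$. Suppose that every other $\lambda'\in\pi_L^{-1}(\eta)$ lying over $\supp V$ is nondegenerate and has $\pi_R(\lambda')\notin\WF^t(V)$. Then $\pi_R(\lambda)\notin\WF^t(V)$.
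\end{lemma}

\begin{proof}
The points $\lambda'$ are finite in number, and $\lambda$ and the $\lambda'$ have distinct base points $x,x_1,\dots,x_n$. Write $V=\chi V+\sum\chi_jV+V_0$, where $\chi,\chi_j$ have small supports and equal $1$ near $x,x_j$. Then $\eta\notin\WF(\F V_0)$. Microlocally near $\eta$, the operators $\F\chi$ and $\F\chi_j$ are elliptic FIOs of order $-1/2$ associated with canonical graphs. So each $\F\chi_jV$ is in $H^{t+1/2}$ at $\eta$, and hence so is $\F\chi V$. Now apply a microlocal parametrix of $\F\chi$.
\end{proof}

The proof uses only that $d_x\alpha\ne0$ and that the weight is smooth and nowhere zero. We also need the following special case of the local uniqueness theorem for analytic double fibration transforms of Mazzucchelli, Salo and Tzou \cite[Thm.~1.3]{MST}.

\begin{thmA}
Let $\alpha$ and $b$ be real analytic, with $b$ and $d_x\alpha$ nowhere zero. Suppose that the Bolker condition holds at the point of $\C$ with parameters $(s_0,x_0,\tau)$, and put $\beta_0=\alpha(s_0,x_0)$. Let $V\in\E'(\R^2)$ vanish near $x_0$ on one side of the curve $\{\alpha(s_0,\cdot)=\beta_0\}$. If $\F_bV=0$ near $(s_0,\beta_0)$, then $V=0$ near $x_0$.
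\end{thmA}

\section{Contributions of this paper}\label{sec results}

Our first result replaces determination modulo $C^\infty$ by exact uniqueness.

\begin{theorem}\label{thm unique}
If $\F V=0$ for some nonzero $V\in\E'(\R^2)$, then the flight path is real analytic and
\[
\int_I|\kappa(s)|\,ds<\pi .
\]
In particular, $\F$ is injective on $\E'(\R^2)$ for every closed flight path. The same statements hold for the map $V\mapsto W$ with a finite window.
\end{theorem}

We then turn to singularities and stability. On a circle the artifacts can be filtered out of the data, wherever the scene lies.

\begin{theorem}\label{thm circle}
Let the path be a circle of radius $\rho$. Choose $\chi\in C_c^\infty((-2/\rho,1/\rho))$ with $\chi\ge0$ and $\chi=1$ on $[-1/\rho,0]$. Let $Q$ be a properly supported pseudodifferential operator with symbol $\chi(-\sigma/\tau)$. Then $\F^*Q\F$ is an elliptic pseudodifferential operator of order $-1$ on all of $\R^2$. Thus, if $P$ is a properly supported parametrix for it,
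\[
P\F^*Q\,\F V-V\in C^\infty(\R^2)\qquad\text{for all }V\in\E'(\R^2).
\]
\end{theorem}

\begin{theorem}\label{thm convex}
Let the path be closed and convex, and let $t\in\R$. If $V\in\E'(\R^2)$ and $\F V\in H^{t+1/2}$, then $V\in H^t$. For every compact $K\subset\R^2$ there is $C$ such that
\begin{equation}\label{sharp}
\|V\|_{H^t}\le C\|\F V\|_{H^{t+1/2}}\qquad\text{whenever }\supp V\subset K .
\end{equation}
The number $1/2$ cannot be lowered.
\end{theorem}

Our main theorem dispenses with convexity. It covers every simple closed path, and every closed path whose self-crossings are transversal.

\begin{theorem}\label{thm closed}
Let the path be closed, and suppose that it never passes through the same point in two opposite directions. If $V\in\E'(\R^2)$ is real and $\F V\in C^\infty$, then $V\in C^\infty$. For every compact $K$ and every $t$ there are $t'$ and $C$ such that
\begin{equation}\label{loss}
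\|V\|_{H^t}\le C\|\F V\|_{H^{t'}}\qquad\text{for all real }V\in C^\infty\text{ with }\supp V\subset K .
\end{equation}
\end{theorem}

These theorems are proved in \S\S\ref{sec unique}--\ref{sec closed}. In \S\ref{sec beyond} we extend the regularity statement of Theorem \ref{thm convex} to the exact travel time.

\section{Notation, key properties and mirror points}

\subsection{Coordinates}
Write $x-y(s)=qT+pN$, and define $\theta\in(-\pi/2,\pi/2)$ by $p=H\tan\theta$. Since $R\dot R=-q$,
\begin{equation}\label{coords}
p=H\tan\theta,\qquad q=-H\tan\alpha\sec\theta,\qquad R=H\sec\alpha\sec\theta .
\end{equation}
For each $s$, therefore, $(\alpha,\theta)\in(-\pi/2,\pi/2)^2$ are global coordinates on the ground. For a circle they are a reparametrization of the coordinates $(u,v)$ of \cite[\S7]{FGGN}. From $\tan\alpha=-q/\sqrt{p^2+H^2}$ we get
\begin{equation}\label{Talpha}
T\cdot d_x\alpha=-R^{-1}\cos\alpha<0 .
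\end{equation}
Since $\dot q=-1+\kappa p$, we have $R\ddot R=\cos^2\alpha-\kappa p$. Dividing by $R\cos\alpha$ gives
\begin{equation}\label{key}
\dot\alpha=\frac{\cos^2\alpha}{H}\cos\theta-\kappa\sin\theta=\mu\cos(\theta-\theta_0),
\end{equation}
where the following depend only on $(s,\alpha)$:
\[
\mu=\big(\kappa^2+H^{-2}\cos^4\alpha\big)^{1/2},\qquad \theta_0=-\arctan\big(\kappa H\sec^2\alpha\big).
\]

\subsection{The left projection}
We use $(s,\alpha,\theta,\tau)$ as coordinates on $\C$.

\begin{lemma}\label{lem mirror}
A point of $\C$ is degenerate if and only if $\theta=\theta_0$. Two distinct points have the same left projection if and only if they have the same $(s,\alpha,\tau)$ and $\theta+\theta'=2\theta_0$. One has $\dot\alpha>-|\kappa|$ everywhere, and the Bolker condition holds exactly where $\dot\alpha\le|\kappa|$.
\end{lemma}

\begin{proof}
By \eqref{key}, $\pi_L=(s,\alpha,-\tau\mu\cos(\theta-\theta_0),\tau)$, and $|\theta-\theta_0|<\pi$. On $(-\pi/2,\pi/2)$ the function $\mu\cos(\theta-\theta_0)$ increases from the limit $\kappa$ to the value $\mu>|\kappa|$ at $\theta_0$, and then decreases to the limit $-\kappa$. Its only critical point is $\theta_0$. It takes each value in $(|\kappa|,\mu)$ twice and each value in $(-|\kappa|,|\kappa|]$ once.
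\end{proof}

Two points as in the lemma are \emph{mirror points}. Both are nondegenerate. If $\kappa(s)=0$, their base points are reflections of each other in the tangent line to $y$ at $s$.

\subsection{Views}\label{subsec views}
We call $s$ a \emph{view} of $z=(x,\xi)$ if $\xi$ is a multiple of $d_x\alpha(s,x)$. Views correspond to the points of $\pi_R^{-1}(z)$. Let $\zeta=\xi^\perp/|\xi|$, and put
\[
\Phi_z(w)=\frac{\zeta\cdot(x-w)}{\sqrt{|x-w|^2+H^2}},\qquad f_z(s)=\Phi_z(y(s))=\zeta\cdot d_xR(s,x).
\]
Then
\begin{equation}\label{fdot}
\dot f_z=\cos\alpha\;\zeta\cdot d_x\alpha ,
\end{equation}
so the views of $z$ are the critical points of $f_z$. At a view, $\zeta=\pm\partial_\theta x/|\partial_\theta x|$, and \eqref{coords} gives
\begin{equation}\label{fvalue}
|f_z(s)|=\frac{|\partial_\theta R|}{|\partial_\theta x|}=\frac{|\sin\theta|}{\sqrt{\cos^2\alpha+\sin^2\alpha\,\sin^2\theta}} .
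\end{equation}
For fixed $\alpha$ this is a strictly increasing function of $|\theta|$.

For a closed path, our escape function is
\[
m(z)=\max_s|f_z(s)| .
\]
It is continuous, and homogeneous of degree $0$ in $\xi$. The level sets of $\Phi_z$ are lines or branches of hyperbolas, so $f_z$ is not constant and $m(z)>0$. A parameter $s$ at which the maximum is attained is a view, which we call a \emph{best view} of $z$.

\begin{lemma}\label{lem ray}
At a best view $s$ of $z=(x,\xi)$ one has $\theta\ne0$ and $\nabla\Phi_z(y(s))\ne0$. The open ray $\{y(s)+r(y(s)-x):r>0\}$ does not meet the curve $y$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{fvalue}. On a ray issuing from $x$ and not orthogonal to $\zeta$, the function $|\Phi_z|$ has positive derivative. Hence $\nabla\Phi_z(y(s))\neq0$, and $|\Phi_z|>m(z)$ on the open ray in question.
\end{proof}

\section{The case of a flight path with large total curvature}\label{sec unique}

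\begin{proof}[Proof of Theorem \ref{thm unique}]
Suppose that $W=0$ for a finite window. Then $\langle V,Ae^{ik\tau\dot R}\rangle=0$ for small $\tau$, and so for all $\tau$, since this is an entire function of $\tau$. Thus $\F V=0$. It therefore suffices to consider $V\neq0$ with $\F V=0$.

\emph{Step 1: the path is analytic.} Let $a(x)=e^{ik\sqrt{|x|^2+H^2}}/(|x|^2+H^2)$ and $M=a*V$. The function $M$ is real analytic on $\R^2$. It does not vanish identically, because $0\ne a\in L^2$ and $\widehat V\ne0$ almost everywhere. Moreover,
\[
M(y(s))=\int\F V(s,\beta)\,d\beta=0 .
\]
After a rigid motion, a short piece of the path around any given parameter is the graph of a smooth function $u(r)$, with $u(0)=0$ and $|M(r,u(r))|^2=0$. By the Weierstrass preparation theorem and Puiseux's theorem, $u$ is given on each side of $r=0$ by a convergent series in fractional powers of $|r|$. Since $u$ is smooth, both series coincide with its Taylor series. So $u$ is analytic near $0$, and $y$ is analytic.

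\emph{Step 2: the bound on the curvature.} The function
\[
\alpha^+(s)=\max_{x\in\supp V}\alpha(s,x)
\]
is locally Lipschitz, with values in $(-\pi/2,\pi/2)$. Let $s_0$ be a point where it is differentiable, and let the maximum be attained at $x_0$. Then $\alpha^+(s)-\alpha(s,x_0)$ has a minimum at $s_0$, so $\dot\alpha^+(s_0)=\dot\alpha(s_0,x_0)$.

The scene vanishes where $\alpha(s_0,\cdot)>\alpha^+(s_0)$. If $\dot\alpha(s_0,x_0)\le|\kappa(s_0)|$, then Lemma \ref{lem mirror} and Theorem A give $x_0\notin\supp V$, which is false. Hence $\dot\alpha^+>|\kappa|$ almost everywhere, and
\[
\int_I|\kappa|\,ds<\int_I\dot\alpha^+\,ds\le\pi .\qedhere
\]
\end{proof}

\begin{remark}
On an analytic path, $\langle V,Ae^{i\tau\alpha}\rangle$ is analytic in $s$. So an arbitrarily short arc of a closed analytic path, such as a circle, already gives uniqueness.
\end{remark}

\begin{remark}\label{rem sharp}
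For analytic paths, Step 2 applies to every nowhere vanishing analytic weight. In that generality $\pi$ is optimal. Let $x_\pm=(\pm1,0)$ and $0<c<1$. Fly along the branch of a hyperbola on which $R(s,x_-)-R(s,x_+)=2c$. Its total curvature is $2\arcsin c$, and $\alpha(s,x_-)=\alpha(s,x_+)$ for all $s$. Hence $\F_b(\delta_{x_-}-e^{2ikc}\delta_{x_+})=0$ for $b=e^{ikR}$.
\end{remark}

\section{The case of a circular flight path}

\begin{proof}[Proof of Theorem \ref{thm circle}]
Center the circle at the origin. We may take it to be positively oriented, since reversing time replaces $(s,\alpha)$ by $(-s,-\alpha)$ and preserves $\dot\alpha$. Thus $\kappa=1/\rho$.

On $\C$ we have $-\sigma/\tau=\dot\alpha$. So $Q\F$ is microsupported where $\dot\alpha<\kappa$, and there the Bolker condition holds by Lemma \ref{lem mirror}. The composition $\F^*Q\F$ is therefore transversal and is a pseudodifferential operator of order $-1$. Its principal symbol at $(x,\xi)$ is
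\[
2\pi\sum\frac{\chi(\dot\alpha)\,|A|^2}{|\tau|\,|\det(d_x\alpha,d_x\dot\alpha)|},
\]
summed over the finitely many $(s,\tau)$ with $\xi=\tau\,d_x\alpha(s,x)$ and $\dot\alpha\in\supp\chi$. All terms are nonnegative, and $\dot\alpha>-1/\rho$ always. It remains to show that every $(x,\xi)$ has a view with $\dot\alpha\le0$.

By \eqref{Talpha}, the loop $s\mapsto d_x\alpha(s,x)$ is homotopic to $-T$ in $\R^2\setminus0$. It has winding number one, and so takes every direction. Hence $(x,\xi)$ has one view with $\tau>0$ and another with $\tau<0$. Rotation invariance gives $\rho\dot\alpha+x^\perp\cdot d_x\alpha=0$, so that
\[
\rho\,\tau\dot\alpha=-x^\perp\cdot\xi
\]
at every view. The right side is the same for the two views. Therefore $\dot\alpha\le0$ at one of them.
\end{proof}

\begin{remark}
The filter $Q$ essentially retains the echoes whose frequency $\omega_0-k\dot R$ is rising. Without it, let $H=\rho h$ and restrict $\C$ to the disc $|x|<r$. The inequality $\theta>\theta_0$ reads $-p\cos^2\alpha<\rho h^2$, and $-p\le|x|-\rho$, with equality attained at $\alpha=0$. By Lemma \ref{lem mirror}, the restricted relation satisfies the Bolker condition if and only if $r\le\rho(1+h^2)$.
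\end{remark}

\section{The case of a convex flight path}\label{sec convex}

Orient the path so that $N$ points inward. Then $\kappa\ge0$ and $\theta_0\le0$. The Bolker condition may now fail at every view of a covector, but mirror points can be made to escape.

\begin{lemma}\label{lem escape}
Let $\lambda\in\C$ correspond to a best view of $z$. Then $\lambda$ is nondegenerate. If it has a mirror point $\lambda'$, then $z'=\pi_R(\lambda')$ satisfies $m(z')>m(z)$.
\end{lemma}

\begin{proof}
At any best view $\theta>0$. Otherwise $p<0$, and the ray in Lemma \ref{lem ray} enters the domain bounded by the path and must cross the path to leave it. In particular $\theta\ne\theta_0$.

The mirror point has $\theta'=2\theta_0-\theta\le-\theta<0$. By \eqref{fvalue}, $|f_{z'}(s)|\ge|f_z(s)|=m(z)$. Since $\theta'<0$, the view $s$ is not a best view of $z'$. Hence $m(z')>|f_{z'}(s)|\ge m(z)$.
\end{proof}

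\begin{proof}[Proof of Theorem \ref{thm convex}]
Let $\F V\in H^{t+1/2}$, and suppose that $\WF^t(V)\ne\emptyset$. This set is compact modulo dilations, so $m$ attains its maximum on it at some $z$. Take a best view of $z$. By Lemma \ref{lem escape}, the mirror covector, if there is one, is not in $\WF^t(V)$. Lemma \ref{lem elliptic} gives $z\notin\WF^t(V)$, a contradiction. So $V\in H^t$.

Consider the space of $V\in H^{t-1}$ supported in $K$ with $\F V\in H^{t+1/2}$. It is complete in the graph norm and contained in $H^t$. The closed graph theorem gives
\begin{equation}\label{apriori}
\|V\|_{H^t}\le C\big(\|\F V\|_{H^{t+1/2}}+\|V\|_{H^{t-1}}\big).
\end{equation}
If \eqref{sharp} failed, there would be $V_j$ with $\|V_j\|_{H^t}=1$ and $\F V_j\to0$ in $H^{t+1/2}$. A subsequence converges in $H^{t-1}$ to some $V$ with $\F V=0$. By \eqref{apriori}, $V\ne0$, which contradicts Theorem \ref{thm unique}.

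Finally, let $K$ be a closed disc inside the path. Over $K$ we have $\theta>0\ge\theta_0$, so $\C$ is a local canonical graph and $\|\F V\|_{H^{r+1/2}}\le C_r\|V\|_{H^r}$ for all $r$. Hence no smaller exponent is possible in \eqref{sharp}.
\end{proof}

\section{The case of a general closed flight path}\label{sec closed}

Lemma \ref{lem escape} is not available on concave parts of the path. In its place we use the fact that, for real $V$,
\[
\F_{\bar A}V=\overline{\F V}.
\]
The data thus contain two transforms, whose weights have ratio $\bar A/A=e^{-2ikR}$. We show first that these control all other weights wherever $\kappa\ne0$. We then recover singularities from views that may be arbitrarily degenerate.

\subsection{Changing the weight}

\begin{proposition}\label{prop weights}
Let the path be closed, and let $V\in\E'(\R^2)$ be real with $\F V\in C^\infty$. Then for every smooth $b$, the distribution $\F_bV$ is smooth on $\{(s,\beta):\kappa(s)\ne0\}$.
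\end{proposition}

\begin{proof}
Let $\eta=(s,\beta,\sigma,\tau)\in\pi_L(\C)$ with $\kappa(s)\ne0$, and put $g=-\sigma/\tau$. We must show that $\eta\notin\WF(\F_bV)$. Recall that $\WF(\F_bV)\subset\C\circ\WF(V)$. By Lemma \ref{lem mirror} there are three cases.

\smallskip
\emph{Case 1: $g\le|\kappa|$.} The Bolker condition holds at the only preimage of $\eta$. Its right projection is not in $\WF(V)$, by Lemma \ref{lem elliptic}.

\smallskip
\emph{Case 2: $|\kappa|<g<\mu$.} Let $\mathcal O$ be the open conic set of all such $\eta$ with $\kappa\ne0$. The two preimages of $\eta\in\mathcal O$ have $\theta=\theta_0\pm\delta$, where $g=\mu\cos\delta$ and $0<\delta<\pi/2$. Denote their scene covectors by $z_\pm=(x_\pm,\xi_\pm)$ and their ranges by $R_\pm$. Put
\[
D(\eta)=R_+-R_-=H\sec\beta\,\big(\sec(\theta_0+\delta)-\sec(\theta_0-\delta)\big).
\]
Since $\theta_0\ne0$, we have $D\ne0$. Also $\partial_\delta D\ne0$, because the derivative of $\sec$ is odd and strictly increasing. As $\partial_\tau g=-g/\tau\ne0$, it follows that
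\begin{equation}\label{Dtau}
\partial_\tau D\ne0\quad\text{on }\mathcal O .
\end{equation}
Let $E=\{\eta\in\mathcal O:z_+(\eta)\in\WF(V)\}$. By Lemma \ref{lem elliptic}, $z_-$ defines the same set. It suffices to prove that $E$ is empty.

Fix $\eta\in\mathcal O$, and let $u_\pm=\F(\chi_\pm V)$, where $\chi_\pm$ are cutoffs with small supports that equal $1$ near $x_\pm$. Below, $\equiv$ means equality modulo distributions that are microlocally smooth near $\eta$. Near $\eta$, the operators $\F\chi_\pm$ are elliptic FIOs associated with canonical graphs, so $\WF(u_+)$ coincides there with $E$. Composing $\F_{\bar A}\chi_\pm$ with a microlocal parametrix of $\F\chi_\pm$ gives a classical pseudodifferential operator $P_\pm$, with principal symbol $e^{-2ikR_\pm}$, such that $\F_{\bar A}(\chi_\pm V)\equiv P_\pm u_\pm$. Since $\F V$ and $\F_{\bar A}V$ are smooth,
\[
u_++u_-\equiv0,\qquad P_+u_++P_-u_-\equiv0 .
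\]
Hence $(P_+-P_-)u_+\equiv0$. The principal symbol of $P_+-P_-$ is $-2ie^{-ik(R_++R_-)}\sin kD$. After removing the elliptic factor, $u_+$ satisfies an equation with the real principal symbol $\sin kD$. By the theorem on propagation of singularities \cite[Thm.~26.1.1]{Hor}, $\sin kD=0$ on $E$, and $E$ is locally invariant under the Hamilton flow of $D$. In particular, $|D|\ge\pi/k$ on $E$.

We claim that $E\cap\{|\tau|=1\}$ is compact. Along any sequence in it, the points $x_\pm$ stay in $\supp V$, so a subsequence of $(s,x_+,x_-,\tau)$ converges. The limit defines two points of $\C$ with the same left projection and with $|R_+-R_-|\ge\pi/k$. They are distinct, and so are mirror points. Moreover $\kappa(s)\neq0$, since otherwise their ranges would be equal. Thus the limit lies in $\mathcal O$. It lies in $E$ because $\WF(V)$ is closed.

If $E$ were nonempty, $\beta$ would therefore attain a maximum on $E$. But the derivative of $\beta$ along the Hamilton flow of $D$ is $\partial_\tau D$, which is nonzero by \eqref{Dtau}. So $E=\emptyset$.

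\smallskip
\emph{Case 3: $g=\mu$.} Let $\Gamma$ be a small conic neighborhood of $\eta$. On $\pi_L^{-1}(\Gamma)$ the coordinate $\delta=\theta-\theta_0$ is small, and $\pi_L$ is invariant under $\delta\mapsto-\delta$. Let $w=e^{-2ikR}$. Since $\theta_0\neq0$, \eqref{coords} gives $\partial_\delta w\ne0$ at $\delta=0$. So, for small $\Gamma$, the odd part $w_{\rm odd}$ of $w$ is $\delta$ times a nowhere vanishing even function. Every smooth function $c$ on $\pi_L^{-1}(\Gamma)$ can then be written as
\begin{equation}\label{division}
c=c_1+c_2w,\qquad c_2=c_{\rm odd}/w_{\rm odd},\qquad c_1=c_{\rm even}-c_2w_{\rm even},
\end{equation}
with $c_1,c_2$ smooth and even in $\delta$. By Whitney's theorem \cite{Wh}, a smooth even function of $\delta$ is a smooth function of $\delta^2$, with smooth dependence on parameters. Since $g=\mu\cos\delta$, we obtain $c_j=a_j\circ\pi_L$ with $a_j$ smooth on $\Gamma$. If $c$ is homogeneous, the $a_j$ can be taken homogeneous of the same degree.

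Let $\mathcal I^r$ be the class of classical FIOs of order $r$, associated with $\C$, whose microsupport lies in $\pi_L^{-1}(L)$ for some cone $L\subset\Gamma$ with compact base. The principal symbol of $B\in\mathcal I^r$ is a function $c$ times that of $\F$, and the principal symbol of $\F_{\bar A}$ is $w$ times that of $\F$. Apply \eqref{division}, and multiply the $a_j$ by a cutoff in $\Gamma$ equal to $1$ near $L$. Quantizing gives pseudodifferential operators $P_1,P_2$ with
\[
B-P_1\F-P_2\F_{\bar A}\in\mathcal I^{r-1}.
\]
Both $P_1\F V$ and $P_2\F_{\bar A}V$ are smooth. By induction, for every $n$, the distribution $BV$ agrees modulo $C^\infty$ with $B_nV$ for some $B_n\in\mathcal I^{r-n}$. Hence $BV\in C^\infty$. Now take $B=P_0\F_b$, with $P_0$ elliptic at $\eta$ and microsupported in a small subcone of $\Gamma$. This gives $\eta\notin\WF(\F_bV)$.
\end{proof}

\subsection{Recovery from degenerate views}

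The next lemma uses the change of variables familiar from Beylkin's inversion of generalized Radon transforms \cite{Be}. We keep the sign of the Jacobian, so that it is allowed to vanish.

\begin{lemma}\label{lem degree}
Let $J\subset I$ be an open interval and $V\in\E'(\R^2)$. Suppose that $\F_bV$ is smooth for $s\in J$, for every $b\in C^\infty(J\times\R^2)$. If $\dot f_z$ takes both signs on $J$, then $z\notin\WF(V)$.
\end{lemma}

\begin{proof}
Let $z=(x_0,\xi_0)$, and choose $s_1<s_2$ in $J$ with $\dot f_z(s_1)\dot f_z(s_2)<0$.

The map $b\mapsto\F_bV$ is continuous from $C^\infty$ to $\mathcal D'$. By the closed graph theorem it is continuous from $C^\infty$ to $C^\infty$. For $s\in[s_1,s_2]$, the support of $\F_bV(s,\cdot)$ lies in a fixed compact set. Taking the Fourier transform in $\beta$, we get
\begin{equation}\label{decay}
\big\langle V,e^{-i\tau\alpha(s,\cdot)}b(s,\cdot)\big\rangle=O\big((1+|\tau|)^{-j}\big)\quad\text{for every }j,
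\end{equation}
uniformly for $s\in[s_1,s_2]$ and for $b$ in bounded subsets of $C^\infty(J\times\R^2)$.

Write $\alpha(s,x)-\alpha(s,x')=\Xi\cdot(x-x')$, where
\[
\Xi(s,x,x')=\int_0^1d_x\alpha\big(s,x'+v(x-x')\big)\,dv .
\]
By \eqref{Talpha}, $\Xi\ne0$. So $\Xi=r(\cos\psi,\sin\psi)$, with $r>0$ and $\psi$ smooth on $J\times\R^2\times\R^2$. Let $\psi_0=\arg\xi_0$. By \eqref{fdot}, $\sin(\psi(s,x_0,x_0)-\psi_0)$ has opposite signs at $s_1$ and $s_2$. Hence an odd number of points of $\psi_0+\pi\mathbb Z$ lie between the two corresponding values of $\psi$, and neither value belongs to that set.

Let $\vartheta$ be smooth and $\pi$-periodic, with $\vartheta(\psi_0)=1$ and support close to $\psi_0+\pi\mathbb Z$. There are then an odd integer $n$ and a bounded neighborhood $U$ of $x_0$ such that, for $x,x'\in U$ and every continuous $\pi$-periodic function $G$,
\[
\int_{s_1}^{s_2}(\vartheta G)(\psi)\,\dot\psi\,ds=\int_{\psi(s_1,x,x')}^{\psi(s_2,x,x')}\vartheta G=n\int_0^\pi\vartheta G .
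\]
Let $\phi\in C_c^\infty(\R)$ be even and equal to $1$ near $0$. Substituting for $\tau r$ and using polar coordinates, we obtain for $\epsilon>0$
\begin{multline}\label{exact}
\int_{s_1}^{s_2}\!\!\int_\R e^{i\tau(\alpha(s,x)-\alpha(s,x'))}\phi(\epsilon\tau r)\,\vartheta(\psi)\,r^2\dot\psi\,|\tau|\,d\tau\,ds\\
=n\int_{\R^2}e^{i\xi\cdot(x-x')}\phi(\epsilon|\xi|)\,\vartheta(\arg\xi)\,d\xi .
\end{multline}

Pair \eqref{exact} in $x'$ with $\chi V$, where $\chi\in C_c^\infty(U)$ equals $1$ near $x_0$. The weights
\[
(s,x')\longmapsto\phi(\epsilon\tau r)\,\vartheta(\psi)\,r^2\dot\psi\,\chi(x')
\]
form a bounded set in $C^\infty(J\times\R^2)$ as $x\in U$ and $\epsilon\tau\in\R$ vary. So do their $x$-derivatives of each order. By \eqref{decay}, the left side is then bounded in $C^\infty(U)$, uniformly in $\epsilon$. As $\epsilon\to0$, the right side tends in $\mathcal D'(U)$ to $(2\pi)^2n\Op(\vartheta)(\chi V)$, where $\Op(\vartheta)$ is the Fourier multiplier $\vartheta(\arg\xi)$. This distribution is therefore smooth on $U$. Since $n\ne0$ and $\Op(\vartheta)$ is elliptic at $z$, we conclude that $z\notin\WF(V)$.
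\end{proof}

\subsection{Proof of Theorem \ref{thm closed}}

Let $V$ be real with $\F V$ smooth, and suppose that $\WF(V)\ne\emptyset$. Choose $z=(x,\xi)\in\WF(V)$ at which $m$ is largest.

We first show that $z$ has a best view with $\kappa=0$. Take any best view, and suppose that $\kappa\ne0$ there. Let $J\subset\R$ be the component of $\{\kappa\ne0\}$ containing it. By Proposition \ref{prop weights} and Lemma \ref{lem degree}, $f_z$ is monotone on $J$. Since $f_z$ is periodic and not constant, $J\neq\R$, and so $J$ is bounded. A monotone function with an interior extremum is constant from that point to one end of the interval. That end of $J$ is a best view with $\kappa=0$. Call it $s_0$, and put $y_0=y(s_0)$.

At $s_0$ we have $\theta\ne0=\theta_0$. So the view is nondegenerate, and it has a mirror point with $\theta'=-\theta$. Let $z'=(x',\xi')$ be its scene covector. By Lemma \ref{lem elliptic}, $z'\in\WF(V)$. By the choice of $z$ and \eqref{fvalue},
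\[
m(z')\le m(z)=|f_z(s_0)|=|f_{z'}(s_0)| .
\]
Thus $s_0$ is also a best view of $z'$.

By Lemma \ref{lem ray}, the path misses both open rays from $y_0$ in the directions $y_0-x$ and $y_0-x'$. These rays lie on opposite sides of the tangent line at $s_0$. Together with $y_0$ they form a broken line, which divides the plane into two components and meets the path only at $y_0$.

Every passage of the path through $y_0$ is a best view of $z$. Its velocity is therefore orthogonal to $\nabla\Phi_z(y_0)\ne0$, and so equals $\pm T(s_0)$. All passages with velocity $T(s_0)$ cross the broken line in the same sense. As the path is closed, it must also cross in the other sense, with velocity $-T(s_0)$. This contradicts the hypothesis. Hence $V\in C^\infty$.

For \eqref{loss}, consider the Fr\'echet space of real $V\in H^{t-1}$ supported in $K$ with $\F V\in C^\infty$. We have shown that it is contained in $H^t$. The closed graph theorem gives \eqref{apriori} on this space, with some $t'$ in place of $t+1/2$. The last term is removed by Theorem \ref{thm unique}, exactly as in \S\ref{sec convex}. \qed

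\section{Beyond the start-stop approximation}\label{sec beyond}

A first order correction to the start-stop approximation is analyzed for the straight path in \cite[\S8]{FGGN}, where the circular case is left open. We show that, on convex paths, the recovery of singularities persists for the exact travel time.

Let $\epsilon=1/c_0$, the ratio of the platform speed to the wave speed. An echo from $x$ received at time $s$ was emitted at time $s-2\epsilon R_\epsilon$, where
\[
2R_\epsilon(s,x)=R(s,x)+R\big(s-2\epsilon R_\epsilon(s,x),x\big).
\]
Since $|\dot R|<1$, this equation has a unique solution for $|\epsilon|<1$. It is smooth in $(\epsilon,s,x)$, and $R_0=R$. The echo has phase factor $e^{-i\omega_0s}e^{ikR_\epsilon}$. Linearizing within the window, as in \eqref{W}, gives an operator $\F^\epsilon$ of the form \eqref{F}, with $\alpha$ replaced by $\arcsin\dot R_\epsilon$ and with a smooth, nowhere vanishing weight. Over any compact set it is defined for small $\epsilon$. Let $\C_\epsilon$ be its canonical relation.

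\begin{theorem}\label{thm exact}
Let the path be closed and convex, and let $K\subset\R^2$ be compact. There is $\epsilon_0>0$ such that, for $0\le\epsilon<\epsilon_0$, all $t$, and all $V$ supported in $K$, $\F^\epsilon V\in H^{t+1/2}$ implies $V\in H^t$.
\end{theorem}

\begin{proof}
The first paragraph of the proof of Theorem \ref{thm convex} applies once we know the following for small $\epsilon$. Over every covector $z$ based in $K$ there is a nondegenerate $\lambda\in\C_\epsilon$ such that every other $\lambda'\in\C_\epsilon$ over $K$ with $\pi_L(\lambda')=\pi_L(\lambda)$ is nondegenerate and has $m(\pi_R\lambda')>m(z)$.

Suppose that this fails for $\epsilon_j\to0$ at unit covectors $z_j\to z$. Let $\lambda\in\C$ correspond to a best view of $z$. It is nondegenerate, so the implicit function theorem gives nondegenerate $\lambda_j\in\C_{\epsilon_j}$ over $z_j$ with $\lambda_j\to\lambda$. For each large $j$ there is then $\lambda_j'\ne\lambda_j$ over $K$, with the same left projection, which is degenerate or has $m(\pi_R\lambda_j')\le m(z_j)$.

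A subsequence of $\lambda_j'$ converges to some $\lambda'\in\C$ with $\pi_L(\lambda')=\pi_L(\lambda)$. In the parameters $(s,x,\tau)$, the left projections are injective on a fixed neighborhood of $\lambda$ for small $\epsilon$. So $\lambda'\neq\lambda$, and $\lambda'$ is the mirror point of $\lambda$. It is nondegenerate, and $m(\pi_R\lambda')>m(z)$ by Lemma \ref{lem escape}. Both properties pass to $\lambda_j'$ and $z_j$ for large $j$, a contradiction.
\end{proof}

The proof applies to any smooth one-parameter perturbation of $\alpha$, including the first order model of \cite{FGGN}.

\section{Concluding Remarks}

In range-based SAR, a convex closed path does not see a singularity whose normal line misses the path \cite{SU}. In DSAR every covector is seen from every closed path, since $f_z$ has a maximum, and on a simple closed path the mirror points do not prevent the recovery of a compactly supported real scene.

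Our results concern the transform \eqref{W}, in which the range is linearized within the window, and not the raw received signal. We make no claim that the constants are uniform in $k$. Three questions remain open.
\begin{enumerate}
\item We do not know whether Theorem \ref{thm closed} holds for complex scenes, or for paths that pass through a point in opposite directions. Nor do we know the best $t'$ in \eqref{loss} for nonconvex paths.
\item We do not know whether, for the particular weight $A$, every path that is not straight gives uniqueness. By Theorem \ref{thm unique}, only analytic paths of total absolute curvature less than $\pi$ are in question. By Remark \ref{rem sharp}, a proof would have to use the form of $A$.
\item In Theorem \ref{thm exact}, the admissible speed depends on $K$. We have not treated arbitrary speeds below $c_0$.
\end{enumerate}

\end{document}
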